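# Rare States and Equilibrium Pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the stochastic discount factor is given and regular, a transition of vanishing probability affects prices only beyond a crossover maturity that diverges as the transition becomes rarer. We show that this conclusion fails under recursive utility, and we determine exactly when. We study Epstein–Zin economies on general, possibly unbounded, state spaces with an arbitrary network of rare transitions. Uniformly over discount factors and intertemporal elasticities, the risk-adjusted rate of leaving normal times converges to an explicit expression in class growth rates and shortest-path rarities. It stays away from zero precisely when a crossover maturity stays below an average wealth–consumption ratio. A fixed share of aggregate wealth is then the value of payoffs in an event whose probability tends to zero, even with bounded shocks and fixed risk aversion. We also derive the limiting state prices and term structure. In a disaster-recovery economy, prices treat entry into disaster as routine and recovery as rare, and the disaster component of the equity premium has a positive limit.

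**Keywords:** Rare disasters; Recursive utility; Long-run asset pricing; Nearly reducible Markov dynamics; Crossover maturities; Equity premium.

## 1. Introduction

Macroeconomic disasters begin rarely but can last for years. Since Rietz (1988) and Barro (2006), their contribution to risk premia has been understood as a small probability multiplied by a large risk adjustment. If that adjustment stays bounded, the contribution disappears with the probability.

Lu and Stachurski (2026) show that long maturities escape this logic. In a finite-state economy, let a class of states be reached with probability of order $\epsilon^d$ and have a pricing rate that exceeds the current one by $\Delta$. That class takes over prices at a *crossover maturity* of about $(d/\Delta)\log(1/\epsilon)$. Prices at each fixed maturity still converge to those of the economy without the rare class. Their analysis takes the stochastic discount factor (SDF) as given, and they note that singular risk adjustments could change the rarity exponents.

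Most quantitative models of persistent disasters use the preferences of Epstein and Zin (1989). The risk adjustment for a transition is then a ratio of continuation values, which depends on the rare transitions themselves. This raises two questions. When does a transition of vanishing probability keep a nonvanishing price at the *shortest* maturity? And what do prices look like when it does?

Two lines of research bear on these questions. The first shows, in particular models, that recursive utility amplifies persistent risks (Bansal and Yaron, 2004; Nakamura et al., 2013; Wachter, 2013; Collin-Dufresne et al., 2016). Weitzman (2009) and Martin (2012) obtain large effects of improbable outcomes from fat tails and long horizons, respectively. The second is the operator approach of Hansen and Scheinkman (2009). Hansen and Scheinkman (2012) connect recursive utility to a Perron–Frobenius problem and to large deviations. Borovička and Stachurski (2020) give a spectral condition for existence, and Christensen (2022) treats unbounded states. These three papers hold the dynamics fixed. To our knowledge, the limit in which transitions vanish while the SDF adjusts has not been characterized.

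This paper answers both questions. The main result, Theorem 4.1, covers every sequence of discount factors and intertemporal elasticities that satisfies the spectral existence condition with a margin. It identifies the rate at which the risk-adjusted dynamics leave a class that the physical dynamics almost never leave. With unit elasticity and one rare class, this rate is

$$\iota=\Delta\left(1-\frac{\text{crossover maturity}}{\text{wealth–consumption ratio}}\right)^{+}. \tag{1.1}$$

Thus the crossover maturity also governs one-period risk prices. Once it falls below the wealth–consumption ratio, the price of a rare transition no longer scales with its probability.

We then describe the whole economy in the regime where these two horizons are comparable. Equilibrium changes the rarity exponent of each edge by a difference of potentials. Rare edges can become routine and routine edges rare, so the limiting physical and pricing graphs need not agree. Theorems 5.1 and 5.2 give the resulting state prices and term structure.

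The proofs combine sub- and supersolutions with a compactness argument that needs no bound on the wealth–consumption ratio. Shortest-path exponents are classical in linear problems (Young, 1993; Akian et al., 1998), and reweighting edges by a potential goes back at least to Johnson (1977). Iturriaga et al. (2018) study a related joint limit of vanishing discount and temperature for transfer operators.

Section 2 describes the environment, and Section 3 bounds equilibrium values. Section 4 prices rare transitions, and Section 5 characterizes the limiting economy. Section 6 treats disaster recovery, and Section 7 concludes. Proofs are in the appendices.

## 2. Environment and Equilibrium Prices

### 2.1. Markov environment and rare transitions

Time is discrete. The state space $\mathsf X$ is a disjoint union of *classes* $\mathsf X_1,\dots,\mathsf X_m$, with $m\ge2$. Each class is a locally compact separable metric space, and $\nu$ is a Radon measure on $\mathsf X$ with full support.

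Let $X_t$ be the state and $C_t$ consumption. Given the past, the law of $(X_{t+1},C_{t+1}/C_t)$ depends only on $X_t$ and a parameter $\epsilon\in(0,1)$. Fix risk aversion $\gamma>0$ with $\gamma\ne1$, and define

$$(K_\epsilon u)(x)=\mathbb E_x\big[(C_1/C_0)^{1-\gamma}u(X_1)\big],\qquad \Lambda=\log(1/\epsilon).$$

**Assumption 2.1 (Rare transitions).** There are exponents $r_{ij}\in[0,\infty]$, with $r_{ii}=0$, and kernels $K_{ij}$ from $\mathsf X_i$ to $\mathsf X_j$ with the following properties.

1. The edges $i\to j$ with $i\neq j$ and $r_{ij}<\infty$ form a strongly connected graph. Every cycle has positive total exponent.
2. As $\epsilon\downarrow0$, $K_\epsilon(x,A)=(1+o(1))\,\epsilon^{r_{ij}}K_{ij}(x,A)$, uniformly over $x\in\mathsf X_i$ and Borel $A\subseteq\mathsf X_j$. If $r_{ij}=\infty$, then $K_{ij}=0$. Otherwise $K_{ij}$ has a continuous, strictly positive $\nu$-density.
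3. There are constants $\delta\in(0,1)$ and $C$, and a continuous $V\ge1$ with compact sublevel sets, such that $K_{ij}V^{1+\delta}\le CV^{1-\delta}$ for all $i,j$.

The third condition is a multiplicative drift condition of the kind used by Kontoyiannis and Meyn (2005). On a finite or compact space it holds with $V=1$.

The assumption also covers untruncated long-run risk. Let $\mathsf X_i=\mathbb R^n$, and let the class switch with probabilities $\epsilon^{r_{ij}}(p_{ij}+o(1))$, where $p_{ij}>0$. Let the factor follow a nondegenerate Gaussian autoregression whose class-dependent matrices have norm below one. Let log consumption growth be affine in the factor, plus Gaussian noise. Then $V(z)=e^{\alpha|z|}$ works for small $\delta$ and large $\alpha$.

Let $\mathcal B$ be the space of Borel functions with $\|u\|=\sup|u|/V<\infty$, and let $\mathcal B_i$ be its counterpart on $\mathsf X_i$. The *class rate* $\lambda_i$ is the logarithm of the spectral radius of $K_{ii}$ on $\mathcal B_i$. Set $\lambda^*=\max_i\lambda_i$. Let $d_{ij}$ be the least total exponent of a path from $i$ to $j$, with $d_{ii}=0$. Class $i$ is *closed* if $r_{ij}>0$ for all $j\ne i$, so that every exit is rare.

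With time-separable power utility, the price of the consumption strip of maturity $t$ is $K_\epsilon^t\mathbf 1$ times a deterministic discount factor. By Lemma B.2, if $x\in\mathsf X_i$ and $t/\Lambda\to T\in(0,\infty)$, then

$$\Lambda^{-1}\log K_\epsilon^t\mathbf 1(x)\to\max_j\{T\lambda_j-d_{ij}\}. \tag{2.1}$$

A class $j$ with $\Delta_{ij}:=\lambda_j-\lambda_i>0$ therefore overtakes class $i$ at

$$t_{ij}=d_{ij}\Lambda/\Delta_{ij}. \tag{2.2}$$

This is the leading-order crossover maturity of Lu and Stachurski (2026).

### 2.2. Recursive utility and the SDF

The representative agent has Epstein–Zin utility $U_t$, with discount factor $\beta\in(0,1)$ and intertemporal elasticity $\psi>0$. Set $\xi=(1-1/\psi)/(1-\gamma)$. Writing $(U_t/C_t)^{1-\gamma}=f(X_t)$, the utility recursion becomes

$$f=\Psi(K_\epsilon f),\qquad \Psi(y)=(1-\beta+\beta y^\xi)^{1/\xi}, \tag{2.3}$$

with $\Psi(y)=y^\beta$ when $\xi=0$. We extend $\Psi$ to $y=0$ by continuity. An *equilibrium* is a strictly positive $f\in\mathcal B$ that solves (2.3). Our results hold for every equilibrium, so uniqueness is not needed.

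The wealth–consumption ratio and the one-period SDF are

$$W=\frac{f^\xi}{1-\beta},\qquad S_1=\beta\Big(\frac{C_1}{C_0}\Big)^{-\gamma}\Big(\frac{f(X_1)}{K_\epsilon f(X_0)}\Big)^{1-\xi}. \tag{2.4}$$

The return on wealth is $R_1=(C_1/C_0)W(X_1)/(W(X_0)-1)$. Direct substitution gives

$$Q(x,dx'):=\mathbb E_x[S_1R_1;\,X_1\in dx']=\frac{K_\epsilon(x,dx')f(x')}{K_\epsilon f(x)}. \tag{2.5}$$

Thus $Q(x,A)$ is the price of receiving aggregate wealth next period on the event $\{X_1\in A\}$, as a share of current ex-dividend wealth. We call $Q$ the *risk-adjusted kernel*. The law of the associated chain started at $x$ is $\mathbb Q_x$.

### 2.3. Stand-alone valuation

If growth is i.i.d. with $\mathbb E(C_1/C_0)^{1-\gamma}=e^k$, the wealth–consumption ratio is given by the Gordon formula

$$w(k)=\frac1{1-\beta e^{\xi k}},\qquad k\in I:=\{k:\beta e^{\xi k}<1\}.$$

The function $H(k)=\int_0^kw(s)\,ds$ is an increasing bijection from the open interval $I$ onto $\mathbb R$. Let $h$ be its inverse, and set $H=-\infty$ to the left of $I$. Elementary calculation gives

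$$\Psi(y)=ye^{-h(\log y)},\qquad h'=\frac1{w\circ h}\in(0,1),\qquad |(\log h')'|\le|\xi|. \tag{2.6}$$

In particular, $\Psi$ is increasing and $\Psi(y)/y$ is decreasing. In equilibrium, the function $k:=\log(K_\epsilon f/f)$ satisfies $k=h(\log K_\epsilon f)$ and $W=w(k)$.

Fix $\eta_0>0$ and $\bar\xi<\infty$. Preferences are *admissible* if

$$|\xi|\le\bar\xi\qquad\text{and}\qquad\lambda^*\pm\eta_0\in I.$$

The second requirement is the spectral condition of Borovička and Stachurski (2020), imposed at $\lambda^*$ with a margin. It allows $\beta$ to approach one. It also allows classes that would have infinite wealth on their own. Assumption 2.1 is maintained from now on.

## 3. Equilibrium Values

For $|\eta|\le\eta_0$, define the finite numbers

$$g_i(\eta)=\max_j\{H(\lambda_j+\eta)-d_{ij}\Lambda\}. \tag{3.1}$$

**Theorem 3.1 (Uniform value bounds).** For each $\eta\in(0,\eta_0]$, there are constants $\epsilon_\eta,C_\eta>0$ and a continuous function $c_\eta>0$ with the following property. For every $\epsilon\le\epsilon_\eta$ and all admissible preferences, an equilibrium exists, and every equilibrium satisfies

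$$c_\eta(x)\,e^{g_i(-\eta)}\le K_\epsilon f(x)\le C_\eta V(x)\,e^{g_i(\eta)},\qquad x\in\mathsf X_i. \tag{3.2}$$

The constants do not depend on preferences. Formula (3.1) is the nonlinear counterpart of (2.1), with $H(\lambda_j)$ in place of $t\lambda_j$. With unit elasticity, $H(\lambda)=\lambda/(1-\beta)$, so the two formulas agree at $t=1/(1-\beta)$. Continuation values then weigh rare classes as power utility does at one particular maturity, namely the wealth–consumption ratio.

## 4. The Price of Rare Transitions

Define the *exit rate* of class $i$ by

$$\iota_i=h\Big(\max_j\{H(\lambda_j)-d_{ij}\Lambda\}\Big)-\lambda_i\ \in[0,\lambda^*-\lambda_i]. \tag{4.1}$$

It depends only on preferences, class rates and path rarities. Let $\tau$ be the first date at which the state leaves $\mathsf X_i$.

**Theorem 4.1 (Risk-adjusted exit from a closed class).** Let class $i$ be closed, and let $x\in\mathsf X_i$. Take any sequence of economies with $\epsilon\to0$ and admissible preferences, and any equilibria of these economies. Suppose that $\iota_i\to\iota$.

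(i) If $\iota=0$, then $\mathbb Q_x(\tau\le t)\to0$ for every $t$.

(ii) If $\iota>0$, then $\liminf Q(x,\mathsf X\setminus\mathsf X_i)>0$, and

$$\lim_{t\to\infty}\ \limsup_{\epsilon\to0}\ \Big|\frac1t\log\mathbb Q_x(\tau>t)+\iota\Big|=0.$$

(iii) If $\mathsf X_i$ is a single state, then $Q(x,\mathsf X\setminus\mathsf X_i)\to1-e^{-\iota}$.

Because $\iota_i$ is bounded, the theorem applies to a subsequence of every admissible sequence. Hence the price of insuring wealth against exit vanishes if and only if $\iota_i\to0$. No relation between $\epsilon$, $\beta$ and $\psi$ is imposed.

To compare this criterion with crossover maturities, suppose that $\lambda_i\in I$ and $\Delta_{ij}>0$. Define the average wealth–consumption ratio

$$\bar w_{ij}=\frac1{\Delta_{ij}}\int_{\lambda_i}^{\lambda_j}w(k)\,dk.$$

**Corollary 4.2 (Crossover threshold).** Let class $i$ be closed, let $x\in\mathsf X_i$, and let $\epsilon\to0$ with admissible preferences.

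(i) Suppose that $\lambda_i-\eta_0\in I$ throughout. Then $Q(x,\mathsf X\setminus\mathsf X_i)\to0$ if and only if $\liminf t_{ij}/\bar w_{ij}\ge1$ for every $j$ with $\Delta_{ij}>0$.

(ii) If $\psi=1$, then $\iota_i=\max_{j:\Delta_{ij}>0}\Delta_{ij}\big(1-(1-\beta)t_{ij}\big)^+$. An empty maximum is zero.

(iii) If preferences are fixed, then $\iota_i\to(\inf I-\lambda_i)^+$.

Part (ii) is formula (1.1) for a general network. Part (iii) shows that the effect can arise without any change in preferences. It does so when $\xi<0$, as with $\gamma>1$ and $\psi>1$, and $\beta e^{\xi\lambda_i}>1$. In that case the rare transitions are what keeps wealth finite.

## 5. The Limiting Economy

### 5.1. Equilibrium rarity exponents and state prices

We now let the wealth–consumption ratio and the crossover maturities grow at the same rate. Throughout this section,

$$(1-\beta)\Lambda\to b\in(0,\infty),\qquad \xi\Lambda\to a\in\mathbb R,\qquad b>a\lambda^*. \tag{5.1}$$

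These preferences are eventually admissible for a small enough $\eta_0$. Let $\mathcal H(k)=\int_0^k(b-as)^{-1}ds$ when $b>ak$, and let $\mathcal H=-\infty$ to the left of this interval. Define

$$G_i=\max_j\{\mathcal H(\lambda_j)-d_{ij}\},\qquad k_i=\mathcal H^{-1}(G_i),\qquad \tilde r_{ij}=r_{ij}+G_i-G_j\ge0. \tag{5.2}$$

Call an edge $i\to j$ *free* if $\tilde r_{ij}=0$. Reweighting preserves the total exponent of every cycle, so the free edges form an acyclic graph.

Suppose that, for each $i$, the maximum in (5.2) is attained at a single class $j(i)$. Appendix B.3 shows that class $i$ then has a free outgoing edge exactly when $j(i)\ne i$, and that $k_i>\lambda_i$ in this case. We can therefore define strictly positive functions recursively by

$$F_i=\begin{cases}\phi_i,&j(i)=i,\\[2pt](e^{k_i}-K_{ii})^{-1}\sum_{l:\,i\to l\text{ free}}K_{il}F_l,&j(i)\neq i,\end{cases} \tag{5.3}$$

where $\phi_i$ is the positive eigenfunction of $K_{ii}$.

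Consider a cash flow $D_t$ with $D_0=1$. Assume that the law of $(X_{t+1},C_{t+1}/C_t,D_{t+1}/D_t)$, given the past, depends only on $X_t$. Suppose that

$$L_\epsilon u(x)=\mathbb E_x[(C_1/C_0)^{-\gamma}D_1u(X_1)]$$

satisfies Assumption 2.1 with the same exponents and the same $V$. Denote its blocks by $L_{ij}$ and its class rates by $\ell_i$. A real bond has $D_t=1$.

**Theorem 5.1 (Limiting state prices).** Assume (5.1), and let $x\in\mathsf X_i$.

(i) Locally uniformly in $x$, $k(x)\to k_i$ and $W(x)/\Lambda\to(b-ak_i)^{-1}$. Whenever $r_{ij}<\infty$,

$$Q(x,\mathsf X_j)=\epsilon^{\tilde r_{ij}+o(1)}.$$

(ii) Suppose that the maximizers in (5.2) are unique. If $j=i$ or $i\to j$ is free, then, in total variation on $\mathsf X_j$,

$$Q(x,dx')\to e^{-k_i}K_{ij}(x,dx')\frac{F_j(x')}{F_i(x)},$$

$$\mathbb E_x[S_1D_1;X_1\in dx']\to e^{-k_i-ar_{ij}}L_{ij}(x,dx')\frac{F_j(x')}{F_i(x)}.$$

On every other class, both measures tend to zero.

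The limiting physical graph consists of the edges with $r_{ij}=0$. In part (ii), the limiting pricing graph consists of the free edges. These lead from each class along shortest paths to the class that determines its continuation value.

### 5.2. The equilibrium term structure

Let $S_t$ be the product of the one-period SDFs up to date $t$. The strip price is $q_t(x)=\mathbb E_x[S_tD_t]$.

**Theorem 5.2 (Strip prices).** Assume (5.1), and suppose that $\mathsf X$ is compact or $a<0$. If $x\in\mathsf X_i$ and $t/\Lambda\to T\in(0,\infty)$, then

$$\Lambda^{-1}\log q_t(x)\to\max_j\big\{T(\ell_j-k_j)-(d_{ij}+G_i-G_j)\big\}.$$

The term structure has the same form as (2.1), but both its rates and its rarities are endogenous. A class reached through free edges carries no rarity penalty, however improbable the physical transitions that lead to it.

## 6. Disaster Recovery

Let $\mathsf X=\{\mathcal N,\mathcal D\}$. A disaster begins with probability $\epsilon$ and continues with probability $p\in(0,1)$. Given $X_1=j$, log consumption growth is normal with mean $\mu_j$ and variance $\sigma_j^2$. Then

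$$\Delta=\lambda_{\mathcal D}-\lambda_{\mathcal N}=(\gamma-1)(\mu_{\mathcal N}-\mu_{\mathcal D})+\tfrac12(\gamma-1)^2(\sigma_{\mathcal D}^2-\sigma_{\mathcal N}^2)+\log p.$$

Assume $\Delta>0$ and (5.1), and set $\iota=k_{\mathcal N}-\lambda_{\mathcal N}$. Then $\iota>0$ exactly when $\mathcal H(\lambda_{\mathcal D})-\mathcal H(\lambda_{\mathcal N})>1$. In that case $G_{\mathcal D}-G_{\mathcal N}=1$, so

$$(r_{\mathcal{ND}},r_{\mathcal{DN}})=(1,0),\qquad(\tilde r_{\mathcal{ND}},\tilde r_{\mathcal{DN}})=(0,1).$$

Equilibrium prices exchange the rarities of entry and recovery.

Let $R_f$ be the risk-free return. By (2.4) and (2.5),

$$\frac1{R_f}=\sum_jQ(\mathcal N,j)\,e^{-\mu_j+(\gamma-1/2)\sigma_j^2}\,\frac{W(\mathcal N)-1}{W(j)}.$$

Theorem 4.1 gives $Q(\mathcal N,\mathcal D)\to1-e^{-\iota}$. By Theorem 5.1, $W(\mathcal D)/W(\mathcal N)$ converges, and its limit is $e^a$ when $\iota>0$. The premium on aggregate wealth in normal times therefore satisfies

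$$\log\frac{\mathbb E_{\mathcal N}R_1}{R_f}\to\gamma\sigma_{\mathcal N}^2+\log\big[1+(1-e^{-\iota})(e^{J-a}-1)\big], \tag{6.1}$$

where $J=\mu_{\mathcal N}-\mu_{\mathcal D}+(\gamma-\frac12)(\sigma_{\mathcal D}^2-\sigma_{\mathcal N}^2)$. The first term is the premium without disasters. The second is positive when $\iota>0$ and $J>a$. It is unchanged if the entry probability is multiplied by any positive constant.

For an illustration, take the annual inputs used by Lu and Stachurski (2026):

$$\mu_{\mathcal N}=0.025,\quad\mu_{\mathcal D}=0,\quad\sigma_{\mathcal N}=0.02,\quad\sigma_{\mathcal D}^2=0.02^2+0.121^2,\quad p=0.835.$$

Set $\gamma=6.4$, $\psi=1$ and $\beta=0.98$. Then $\Delta\approx0.168$, and the wealth–consumption ratio is 50. The exact share is $Q(\mathcal N,\mathcal D)=\epsilon z/(1-\epsilon+\epsilon z)$, where $z$ solves

$$z=\frac{e^\Delta}{p}\left(\frac{1-p+pz}{1-\epsilon+\epsilon z}\right)^{\beta}.$$

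| Entry probability $\epsilon$ | $0.0175$ | $10^{-3}$ | $10^{-4}$ | $10^{-6}$ |
|---|---|---|---|---|
| Crossover maturity (years) | 24 | 41 | 55 | 82 |
| Exact $Q(\mathcal N,\mathcal D)$ | 0.152 | 0.083 | 0.048 | 0.004 |
| Limit formula $1-e^{-\iota_{\mathcal N}}$ | 0.084 | 0.030 | 0 | 0 |
| Exact premium (%) | 2.00 | 1.23 | 0.82 | 0.31 |

Dividing the entry probability by 175 divides the price of insurance by only about three. At this finite wealth–consumption ratio, the limit formula understates the exact price and the threshold is smoothed. The numbers are illustrative and are not a calibration.

## 7. Conclusion

Under recursive utility, the influence of rare states is not confined to long maturities. Whether they keep a nonvanishing one-period price depends on how their crossover maturity compares with the wealth–consumption ratio. When the crossover comes first, the risk-adjusted exit rate depends on the transition probability only through its logarithm, and the limiting pricing graph differs from the physical one.

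A small probability is therefore not enough to justify dropping a persistent state, even from a model of short-term returns. Where such a state is priced, its persistence and growth characteristics may matter more than its frequency.

## Appendix A. Preliminaries

We use two standard facts.

- **Krein–Rutman theorem.** If a compact positive operator on a Banach lattice has positive spectral radius, this radius is an eigenvalue of the operator and of its adjoint, with nonzero nonnegative eigenvectors (Krein and Rutman, 1948).
- **Continuity of the spectral radius.** The spectral radius is norm-continuous at a compact operator, because isolated eigenvalues are stable (Kato, 1995, Chapter IV, §3).

**Lemma A.1.**

(i) Each $K_{ij}:\mathcal B_j\to\mathcal B_i$ is compact, and its range consists of continuous functions. If $r_{ij}<\infty$ and $u\ge0$ is not $\nu$-null, then $K_{ij}u>0$ everywhere.

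(ii) For each $\eta>0$, there are $\varphi_i,\Phi_i\in\mathcal B_i$ such that $0\le\varphi_i\le1$, $\varphi_i$ has compact support and is not $\nu$-null, $\Phi_i\ge V$, and

$$K_{ii}\varphi_i\ge e^{\lambda_i-\eta}\varphi_i,\qquad K_{ii}\Phi_i\le e^{\lambda_i+\eta}\Phi_i.$$

(iii) The eigenspace of $K_{ii}$ at $e^{\lambda_i}$ is spanned by a continuous $\phi_i>0$. Suppose that $F\in\mathcal B_i$ is continuous and strictly positive, and that $v=F-e^{-k}K_{ii}F\ge0$. Then $v\equiv0$ if and only if $k=\lambda_i$.

*Proof.* Let $\chi_R$ be the indicator of $\{V\le R\}$. The drift condition bounds the norms of $(1-\chi_R)K_{ij}$ and $K_{ij}(1-\chi_R)$ by $CR^{-\delta}$. The operator $\chi_RK_{ij}\chi_R$ is compact by the Arzelà–Ascoli theorem, and $K_{ij}(\chi_Ru)$ is continuous. Letting $R\to\infty$ gives compactness and continuity. Strict positivity of the density completes (i).

For large $R$, we have $K_{ii}\chi_R\ge c\chi_R$ with $c>0$, so $\lambda_i$ is finite. The spectral radius of $\chi_RK_{ii}\chi_R$ tends to $e^{\lambda_i}$. For large $R$, its Krein–Rutman eigenvector, suitably scaled, serves as $\varphi_i$. Taking $\Phi_i=\sum_{t\ge0}e^{-(\lambda_i+\eta)t}K_{ii}^tV$ proves (ii).

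Let $\phi_i$ and $\pi$ be Krein–Rutman eigenvectors of $K_{ii}$ and its adjoint. By (i), $\phi_i$ is continuous and strictly positive. Moreover,

$$e^{\lambda_i}\pi(V)=\pi(K_{ii}V)\le CR\,\pi(\chi_R)+CR^{-\delta}\pi(V),$$

so $\pi(\chi_R)>0$ for large $R$. If $u\ge0$ is continuous and nonzero, then $K_{ii}u\ge c\chi_R$ for some $c>0$. Hence $\pi(u)>0$. The claim about $F$ now follows from $\pi(v)=(1-e^{\lambda_i-k})\pi(F)$.

Finally, let $u$ be a real eigenfunction at $e^{\lambda_i}$ with $\pi(u)=0$. The continuous function $K_{ii}|u|-e^{\lambda_i}|u|$ is nonnegative and is annihilated by $\pi$, so it vanishes. Thus $K_{ii}|u|=|K_{ii}u|$, which forces $u$ to have one sign. Hence $u=0$. ∎

**Path weights.** For $M\ge1$, give the edge $i\to j$ the weight $M\epsilon^{r_{ij}}$. Let $\omega_{ij}$ be the largest product of weights along a walk from $i$ to $j$, where the empty walk has product one. For small $\epsilon$, every cycle has product at most one. Therefore

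$$\epsilon^{d_{ij}}\le\omega_{ij}\le M^m\epsilon^{d_{ij}},\qquad\omega_{ij}\ge\omega_{il}\omega_{lj},\qquad\omega_{ij}\ge M\epsilon^{r_{ij}}\ \ (i\ne j). \tag{A.1}$$

**Gordon ratios.** If $\xi\ne0$, let $e(k)$ be the distance from $k\in I$ to the finite endpoint of $I$. Then $1/w(k)=1-\exp(-|\xi|e(k))$. By concavity,

$$w(k')/w(k)\le\max\{1,\ e(k)/e(k')\}. \tag{A.2}$$

When $\xi\le0$, $w$ is nonincreasing. For all admissible preferences, it follows that

$$w(k')\le\big(1+2(k'-k)/\eta_0\big)\,w(k)\qquad\text{for }k\in I,\ \ k\le k'\le\lambda^*+\eta_0/2. \tag{A.3}$$

## Appendix B. Proofs

Below, $c$ and $C$ denote positive constants that may change from line to line. Any dependence on $\eta$ or on a chosen sequence is clear from the context.

### B.1. Equilibrium values

*Proof of Theorem 3.1.* Define $\mathcal Ty=K_\epsilon\Psi(y)$. Equilibria correspond to strictly positive fixed points $y=K_\epsilon f\in\mathcal B$, since $\Psi(y)\le\max\{1,y\}$. The map $\mathcal T$ is monotone, and $\mathcal T(\sigma y)\le\sigma\mathcal Ty$ for $\sigma\ge1$. Take $\varphi_i$ and $\Phi_i$ from Lemma A.1, with $\eta/2$ in place of $\eta$.

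*Upper bound.* Set $\sigma_i=\max_j\omega_{ij}e^{H(\lambda_j+\eta)}$, and let $\bar y=\sigma_i\Phi_i$ on $\mathsf X_i$. Then $h(\log\bar y)\ge\lambda_i+\eta$ on $\mathsf X_i$. If $\lambda_i+\eta\in I$, this follows from $\bar y\ge e^{H(\lambda_i+\eta)}$. Otherwise it follows from $h>\inf I$.

Thus $\Psi(\bar y)\le e^{-\lambda_i-\eta}\bar y$ on $\mathsf X_i$. By (A.1), $\epsilon^{r_{ij}}\sigma_j\le\sigma_i/M$ for $j\ne i$. Consequently,

$$\mathcal T\bar y\le(1+o(1))\big(e^{-\eta/2}+C/M\big)\bar y\le e^{-\eta/4}\bar y,$$

once $M$ is large and then $\epsilon$ is small. Neither choice depends on preferences.

Let $y\in\mathcal B$ be a fixed point, and set $\sigma=\sup y/\bar y<\infty$. If $\sigma>1$, then $y\le\mathcal T(\sigma\bar y)\le\sigma e^{-\eta/4}\bar y$, a contradiction. Hence $y\le\bar y$, and (A.1) gives the upper bound in (3.2).

*Lower bound.* Let $y$ be a strictly positive fixed point, and fix $j$ with $\lambda_j-\eta\in I$. Extend $\varphi_j$ by zero outside $\mathsf X_j$. For $0<z\le e^{H(\lambda_j-\eta)}$, equation (2.6) gives $\Psi(z\varphi_j)\ge e^{-\lambda_j+\eta}z\varphi_j$. For small $\epsilon$, therefore,

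$$\mathcal T(z\varphi_j)\ge e^{\eta/4}z\varphi_j. \tag{B.1}$$

On $\mathsf X_j$, we have $y\ge\frac12K_{jj}f$, and the right side is continuous and positive. Hence $y\ge z\varphi_j$ for some $z>0$. Repeated use of (B.1) gives $y\ge e^{H(\lambda_j-\eta)}\varphi_j$.

Next, suppose that $y\ge z\varphi_l$ with $z\le e^{H(\lambda^*)}$. Then $\Psi(y)\ge e^{-\lambda^*}z\varphi_l$. If $r_{il}<\infty$, it follows that, on $\mathsf X_i$,

$$y\ge\tfrac12e^{-\lambda^*}z\,\epsilon^{r_{il}}K_{il}\varphi_l\ge cz\,\epsilon^{r_{il}}\varphi_i, \tag{B.2}$$

where $c\le1$ does not depend on $\epsilon$ or preferences. Apply (B.2) backward along a shortest path from $i$ to $j$. Then apply its first inequality once more with $l=i$. This gives

$$y\ge c\,e^{H(\lambda_j-\eta)}\epsilon^{d_{ij}}K_{ii}\varphi_i\qquad\text{on }\mathsf X_i.$$

Maximizing over $j$ proves the lower bound.

*Existence.* Choose $j$ with $\lambda_j=\lambda^*$, and set $\underline y=e^{H(\lambda^*-\eta)}\varphi_j\le\bar y$. By (B.1), the iterates $\mathcal T^n\underline y$ increase. They stay below $\bar y$, so they converge to a fixed point in $\mathcal B$ by monotone convergence. It is strictly positive by (B.2) and strong connectivity. ∎

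### B.2. Rare transitions

Consider a sequence of equilibria with $\epsilon\to0$ and admissible preferences. Let $y=K_\epsilon f$, and define

$$s_i=\sup_{\mathsf X_i}\frac yV,\qquad Y_i=\frac{y|_{\mathsf X_i}}{s_i},\qquad u_i=\frac{f|_{\mathsf X_i}}{s_i},\qquad\rho_{ij}=\epsilon^{r_{ij}}\frac{s_j}{s_i},\qquad\hat k_i=h(\log s_i).$$

For each $\eta\in(0,\eta_0]$, Theorem 3.1 eventually gives

$$g_i(-\eta)-C_\eta\le\log s_i\le g_i(\eta)+C_\eta, \tag{B.3}$$

after enlarging $C_\eta$. We have $h(g_i(-\eta))\ge\lambda_i-\eta$ and $h(g_i(\eta))\le\lambda^*+\eta$. Since $h$ is 1-Lipschitz, $\hat k_i$ is bounded.

**Lemma B.1 (Compactness).** Every subsequence has a further subsequence along which the following hold for all $i,j$.

(i) $\rho_{ij}\to\bar\rho_{ij}<\infty$, $\hat k_i\to\bar k_i$, $Y_i\to\bar Y_i$ in $\mathcal B_i$, and $u_i\to\bar u_i$ pointwise with $u_i\le CV$. The functions $\bar Y_i$ and $\bar u_i$ are continuous and strictly positive.

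(ii) $\bar Y_i=\sum_j\bar\rho_{ij}K_{ij}\bar u_j$. For each $x\in\mathsf X_i$, in total variation on $\mathsf X_j$,

$$Q(x,dx')\to\bar\rho_{ij}K_{ij}(x,dx')\,\bar u_j(x')/\bar Y_i(x).$$

(iii) If $w(\hat k_i)\to\infty$, then $\bar u_i=e^{-\bar k_i}\bar Y_i$.

*Proof.* We have $u_i=\Psi_i(Y_i)$, where $\Psi_i(z)=z\exp(-h(\log s_i+\log z))$. The function $g\mapsto\log\Psi_i(e^g)$ is increasing and 1-Lipschitz, and it equals $-\hat k_i$ at zero. Hence

$$c\min\{1,Y_i\}\le u_i\le C\max\{1,Y_i\}\le CV.$$

Pass to a subsequence along which $\hat k_i$ converges, $\Psi_i$ converges locally uniformly on $(0,\infty)$, and $\rho_{ij}\to\bar\rho_{ij}\in[0,\infty]$. By Lemma A.1(i), we may also assume that each $K_{ij}u_j$ converges in norm to a continuous function $v_{ij}$. The equilibrium equation reads

$$Y_i=(1+o(1))\sum_j\rho_{ij}K_{ij}u_j. \tag{B.4}$$

Call class $i$ *regular* if $\bar\rho_{ij}<\infty$ for all $j$. Suppose that $j$ is regular. By (B.4), $Y_j$ converges in norm to a continuous $\bar Y_j\ge0$ of norm one. Whenever $r_{ij}<\infty$, it follows that

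$$v_{ij}\ge cK_{ij}\min\{1,\bar Y_j\}>0.$$

Since $Y_i\le V$, equation (B.4) then forces $\bar\rho_{ij}<\infty$ for every $i$.

Thus every irregular class has an edge with $\bar\rho=\infty$ leading to another irregular class. If an irregular class existed, these edges would contain a cycle. But the product of the $\rho_{ij}$ around a cycle is a positive power of $\epsilon$, which tends to zero. So every class is regular.

Now $\bar Y_i\ge v_{ii}>0$. Hence $u_i=\Psi_i(Y_i)$ converges pointwise to a continuous positive function. This proves (i). Dominated convergence in (B.4) and (2.5) gives (ii).

If $w(\hat k_i)\to\infty$, then $h'(\log s_i)\to0$. The bound $|(\log h')'|\le\bar\xi$ implies

$$h(\log s_i+g)-\hat k_i\to0\qquad\text{for each fixed }g. \tag{B.5}$$

Therefore $\Psi_i(z)\to e^{-\bar k_i}z$, which proves (iii). ∎

*Proof of Theorem 4.1.* We first show that, uniformly in $\epsilon$ and admissible preferences,

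$$|h(g_i(\eta))-h(g_i(0))|\le C|\eta|\qquad\text{for }|\eta|\le\eta_0/2. \tag{B.6}$$

The function $g_i$ is locally Lipschitz. At almost every $\eta$, the derivative of $h\circ g_i$ is $w(k')/w(k)$. Here $k=h(g_i(\eta))$, and $k'=\lambda_j+\eta$ for a maximizer $j$ in (3.1). Since $\lambda_i+\eta\le k\le k'\le\lambda^*+\eta$, inequality (A.3) bounds this ratio and proves (B.6).

Now take a subsequence as in Lemma B.1, along which $w(\hat k_i)$ is either bounded or tends to infinity. The kernels $Q(x,\cdot)$ converge in total variation for every $x$. By induction on $t$ and bounded convergence, $\mathbb Q_x(\tau>t)$ converges to the corresponding probability under the limiting kernel.

*Case 1: $w(\hat k_i)$ is bounded.* Let $k^+=\lambda^*+\eta_0/2$. By (A.3) and boundedness of $\hat k_i$,

$$H(k^+)-\log s_i=\int_{\hat k_i}^{k^+}w(k)\,dk\le C. \tag{B.7}$$

With (B.3), this gives $s_j\le Cs_i$ for every $j$. Because class $i$ is closed, $\bar\rho_{ij}=0$ for $j\ne i$. Hence $\mathbb Q_x(\tau\le t)\to0$.

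This case requires $\iota=0$. Indeed, for $0<\eta\le\eta_0/2$ and $j\ne i$, inequalities (B.7) and (B.3) give

$$H(\lambda_j+\eta)-d_{ij}\Lambda\le g_i(\eta)+C+C_\eta-d_{ij}\Lambda.$$

Since $d_{ij}>0$, the maximum in $g_i(\eta)$ is eventually attained at $j=i$. Then $g_i(0)\le H(\lambda_i+\eta)$, so $\iota_i\le\eta$. As $\eta$ is arbitrary, $\iota=0$.

*Case 2: $w(\hat k_i)\to\infty$.* By (B.3) and (B.5), for $0<\eta\le\eta_0/2$,

$$\limsup h(g_i(-\eta))\le\bar k_i\le\liminf h(g_i(\eta)).$$

Letting $\eta\downarrow0$ and using (B.6) gives $\bar k_i=\lambda_i+\iota$. Lemma B.1 now yields

$$\bar Y_i=e^{-\lambda_i-\iota}K_{ii}\bar Y_i+v,\qquad v=\sum_{j\ne i}\bar\rho_{ij}K_{ij}\bar u_j,$$

and

$$Q(x,\mathsf X\setminus\mathsf X_i)\to\frac{v(x)}{\bar Y_i(x)},\qquad\mathbb Q_x(\tau>t)\to e^{-(\lambda_i+\iota)t}\,\frac{K_{ii}^t\bar Y_i(x)}{\bar Y_i(x)}. \tag{B.8}$$

The function $v$ is either identically zero or strictly positive. By Lemma A.1(iii), it is zero exactly when $\iota=0$.

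Every subsequence has a further subsequence in one of these two cases. This proves (i) and the first claim in (ii). It also proves (iii), because $K_{ii}=e^{\lambda_i}$ for a single state.

For the remaining claim in (ii), note that only Case 2 can occur. By Lemma B.1, the subsequential limits $\bar Y_i$ form a compact subset of $\mathcal B_i$ consisting of continuous positive functions. They are therefore uniformly bounded below on each compact set. Fix $\eta>0$ and take $\varphi_i,\Phi_i$ from Lemma A.1(ii). Every such limit satisfies $c\varphi_i\le\bar Y_i\le\Phi_i$, with a common $c>0$. Hence

$$c\,e^{(\lambda_i-\eta)(t-1)}K_{ii}\varphi_i(x)\le K_{ii}^t\bar Y_i(x)\le e^{(\lambda_i+\eta)t}\Phi_i(x).$$

Substitute these bounds into (B.8), let $t\to\infty$, and then let $\eta\downarrow0$. ∎

*Proof of Corollary 4.2.* If $\lambda_i\in I$, definition (4.1) is equivalent to

$$\int_{\lambda_i}^{\lambda_i+\iota_i}w(k)\,dk=\max_{j:\Delta_{ij}>0}\Delta_{ij}\,\bar w_{ij}\,(1-t_{ij}/\bar w_{ij})^+.$$

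Under the hypothesis of (i), inequality (A.2) shows that $w$ varies by at most a fixed factor on $[\lambda_i,\lambda^*]$. Thus $\iota_i\to0$ exactly when each $(1-t_{ij}/\bar w_{ij})^+$ tends to zero. Theorem 4.1 gives (i). Part (ii) follows because $w=1/(1-\beta)$ when $\psi=1$.

With fixed preferences, $g_i(0)$ eventually equals $H(\lambda_i)$ if $\lambda_i\in I$. Otherwise it tends to $-\infty$. Applying $h$ gives (iii). ∎

### B.3. Limiting state prices

*Proof of Theorem 5.1.* Under (5.1), $\Lambda(1-\beta e^{\xi k})\to b-ak$ locally uniformly in $k$. Hence $H(k)/\Lambda\to\mathcal H(k)$ where $b>ak$. To the left of this interval, the same holds by monotonicity.

Apply Theorem 3.1, divide logarithms by $\Lambda$, and let $\eta\downarrow0$. This gives

$$\Lambda^{-1}\log s_i\to G_i,\qquad\Lambda^{-1}\log y\to G_i\ \text{ locally uniformly on }\mathsf X_i. \tag{B.9}$$

It follows that $\hat k_i\to k_i$ and that $k(x)\to k_i$ locally uniformly. The limit of $W/\Lambda$ follows from $W=w(k)$. Moreover, $\rho_{ij}=\epsilon^{\tilde r_{ij}+o(1)}$, and

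$$Q(x,\mathsf X_j)=(1+o(1))\,\rho_{ij}\,K_{ij}u_j(x)/Y_i(x).$$

By Lemma B.1, the last ratio stays away from zero and infinity when $r_{ij}<\infty$. This proves (i).

For (ii), let $i\to l$ be free. Then

$$G_i=G_l-r_{il}=\mathcal H(\lambda_{j(l)})-d_{l,j(l)}-r_{il}\le\mathcal H(\lambda_{j(l)})-d_{i,j(l)}\le G_i.$$

Uniqueness of the maximizer implies

$$j(l)=j(i),\qquad d_{i,j(i)}=r_{il}+d_{l,j(i)}. \tag{B.10}$$

If $j(i)=i$, then $k_i=\lambda_i$. No free edge leaves $i$, since (B.10) would give a cycle of exponent zero. If $j(i)\ne i$, then $k_i>\lambda_i$, and the first edge of a shortest path to $j(i)$ is free. Thus (5.3) is well defined.

Take a subsequence as in Lemma B.1. Since $w(\hat k_i)\to\infty$ for every $i$, we have $\bar Y_i=e^{k_i}\bar u_i$. Also, $\bar\rho_{il}=0$ on edges that are not free. Therefore

$$(e^{k_i}-K_{ii})\bar u_i=\sum_{l:\,i\to l\text{ free}}\bar\rho_{il}K_{il}\bar u_l. \tag{B.11}$$

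If $j(i)=i$, then $\bar u_i$ is a multiple of $\phi_i$. We normalize $\phi_i=\bar u_i$. By (B.10), this choice does not affect the ratios in the theorem.

We claim that, for every $i$,

$$c_i:=\lim\frac{s_i}{\epsilon^{d_{i,j(i)}}s_{j(i)}}\in(0,\infty)\qquad\text{and}\qquad c_i\bar u_i=F_i.$$

This is immediate when $j(i)=i$. Otherwise, argue by induction on the acyclic graph of free edges. For a free edge $i\to l$, (B.10) and the induction hypothesis give

$$\rho_{il}=(c_l+o(1))\,\epsilon^{d_{i,j(i)}}s_{j(i)}/s_i.$$

The left side has a finite limit, so $\epsilon^{d_{i,j(i)}}s_{j(i)}/s_i$ has one too. This limit is nonzero. Otherwise the right side of (B.11) would vanish, contradicting $k_i>\lambda_i$. Hence $\bar\rho_{il}=c_l/c_i$, and (B.11) becomes (5.3). This proves the claim.

Consequently, if $j=i$ or $i\to j$ is free,

$$\bar\rho_{ij}\,\bar u_j(x')/\bar Y_i(x)=e^{-k_i}F_j(x')/F_i(x).$$

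Lemma B.1(ii) gives the limit of $Q$. By (2.4), the state-price measure on $\mathsf X_j$ equals

$$(1+o(1))\,\beta\,\rho_{ij}\,(s_j/s_i)^{-\xi}\,L_{ij}(x,dx')\big(u_j(x')/Y_i(x)\big)^{1-\xi}.$$

By (B.9), $(s_j/s_i)^{-\xi}\to e^{-a(G_j-G_i)}$. This equals $e^{-ar_{ij}}$ if $j=i$ or the edge is free. Eventually $u_j^{1-\xi}\le CV^{1+\delta}$, so dominated convergence gives the second limit. Neither limit depends on the subsequence. ∎

### B.4. Strip prices

**Lemma B.2.** Let $L_\epsilon$ satisfy Assumption 2.1, with class rates $\ell_i$. Let $k_i$ and $G_i$ be real numbers with $G_i\ge G_j-d_{ij}$ for all $i,j$. Suppose that:

- the functions $m_\epsilon\ge0$ are uniformly bounded and converge locally uniformly on $\mathsf X_i$ to $e^{-k_i}$;
- the functions $u_\epsilon>0$ satisfy $\Lambda^{-1}\log u_\epsilon\to G_i$ locally uniformly on $\mathsf X_i$, and $\Lambda^{-1}\log\|u_\epsilon1_{\mathsf X_i}\|\to G_i$.

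If $x\in\mathsf X_i$ and $t/\Lambda\to T\in(0,\infty)$, then

$$\Lambda^{-1}\log\big[(m_\epsilon L_\epsilon)^tu_\epsilon\big](x)\to\max_j\{T(\ell_j-k_j)-d_{ij}+G_j\}.$$

*Proof.* Set $\theta_i=\ell_i-k_i$ and fix $\eta>0$. Take $\varphi_i$ and $\Phi_i$ from Lemma A.1, applied to $L_{ii}$ with $\eta/4$. For small $\epsilon$,

$$m_\epsilon L_{ii}\Phi_i\le e^{\theta_i+\eta/2}\Phi_i.$$

On a large compact set, this follows from convergence of $m_\epsilon$. Outside that set, it follows from boundedness of $m_\epsilon$ and $L_{ii}\Phi_i\le CV^{1-\delta}$.

Define

$$z_j=\max_l\omega_{jl}\|u_\epsilon1_{\mathsf X_l}\|,\qquad\sigma_i(t)=\max_j\omega_{ij}z_je^{(\theta_j+\eta)t}.$$

By (A.1), $\Lambda^{-1}\log z_j\to G_j$ and $\omega_{ij}z_j\le z_i$. The maximum defining $\sigma_i(t)$ can therefore be restricted to classes with $\theta_j\ge\theta_i$. Hence

$$\sigma_i(t+1)\ge e^{\theta_i+\eta}\sigma_i(t),\qquad\epsilon^{r_{ij}}\sigma_j(t)\le\sigma_i(t)/M\quad(j\ne i).$$

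Write $\sigma(t)\Phi$ for the function equal to $\sigma_i(t)\Phi_i$ on $\mathsf X_i$. For large $M$ and small $\epsilon$, we obtain, on $\mathsf X_i$,

$$m_\epsilon L_\epsilon\big(\sigma(t)\Phi\big)\le(1+o(1))\big(e^{\theta_i+\eta/2}+C/M\big)\sigma_i(t)\Phi_i\le\sigma_i(t+1)\Phi_i.$$

Since $u_\epsilon\le\sigma(0)\Phi$, induction gives $(m_\epsilon L_\epsilon)^tu_\epsilon\le\sigma(t)\Phi$.

For the lower bound, fix $j$. For small $\epsilon$, we have

$$u_\epsilon\ge e^{\Lambda(G_j-\eta)}\varphi_j,\qquad m_\epsilon L_\epsilon\varphi_j\ge e^{\theta_j-\eta}\varphi_j,\qquad m_\epsilon L_\epsilon\varphi_l\ge c\,\epsilon^{r_{l'l}}\varphi_{l'}$$

for every edge $l'\to l$. Use at most $m-1$ applications of the operator for a shortest path from $i$ to $j$, one to evaluate at $x$, and the rest in class $j$. This gives

$$\big[(m_\epsilon L_\epsilon)^tu_\epsilon\big](x)\ge c(x)\,\epsilon^{d_{ij}}e^{(\theta_j-\eta)t}e^{\Lambda(G_j-\eta)}$$

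with $c(x)>0$. Take logarithms in both bounds, divide by $\Lambda$, and let $\eta\downarrow0$. ∎

Taking $L_\epsilon=K_\epsilon$ and $m_\epsilon=u_\epsilon=1$ proves (2.1).

*Proof of Theorem 5.2.* Since $K_\epsilon f=e^kf$, the product of the one-period SDFs telescopes to give

$$q_t=f^{\xi-1}(m_\epsilon L_\epsilon)^tf^{1-\xi},\qquad m_\epsilon=\beta e^{-(1-\xi)k}.$$

By Theorem 5.1, $m_\epsilon\to e^{-k_i}$ locally uniformly on $\mathsf X_i$. If $\mathsf X$ is compact, this also bounds $m_\epsilon$. If $a<0$, then $m_\epsilon\le e^{-k}$ and $k>\inf I\to b/a$, so $m_\epsilon$ is again bounded.

By (B.9), $\Lambda^{-1}\log f^{1-\xi}\to G_i$ locally uniformly on $\mathsf X_i$. Moreover, on $\mathsf X_i$,

$$f^{1-\xi}=\frac f{(1-\beta)W}\le\frac f{1-\beta}\le C\Lambda s_iV.$$

Thus Lemma B.2 applies with $u_\epsilon=f^{1-\xi}$. The factor $f(x)^{\xi-1}$ contributes $-G_i$, which completes the proof. ∎
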